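\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\soc}{\mathrm{soc}}
\newcommand{\bh}{\mathbf H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The Growth of Ideals and Non-Level O-sequences]{The Growth of Homogeneous Ideals and Non-Level O-sequences of Codimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ahn and Shin that a codimension $3$ Artinian $h$-vector with $h_{d-1}>h_d=h_{d+1}$ and $h_d\le 2d+3$ is not level. The proof consists of two elementary dimension counts, both carried out in full, and is valid over every field. In particular, it needs no generic initial ideals, lex-segment ideals or Betti numbers, and it has no division into cases.

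Moreover, the same argument covers $h_{d+1}>h_d$ and gives their later bound $3d+2$ for sequences with $h_{d-1}=h_d<h_{d+1}$. We also prove that the bound $2d+3$ is sharp by an explicit construction.
\end{abstract}

\subjclass[2020]{Primary 13D40; Secondary 13E10}
\keywords{Level algebra, Hilbert function, socle, O-sequence.}

\maketitle

\section{Introduction}

Let $k$ be an arbitrary field, let $R=k[x,y,z]$ have the standard grading, and let $I$ be a homogeneous ideal such that $A=R/I$ is Artinian. Write $A=A_0\oplus\cdots\oplus A_s$ with $A_s\ne0$. The {\em $h$-vector} of $A$ is
$$
\bh=(h_0,h_1,\dots,h_s),\qquad h_t=\dim_kA_t=\binom{t+2}{2}-\dim_kI_t,
$$
and $h_1$ is the {\em codimension} of $A$. The {\em socle} $\soc(A)$ consists of the elements killed by $x$, $y$ and $z$. Thus $\soc(A)_t=0$ means that a form $f\in R_t$ with $R_1f\subseteq I$ must itself lie in $I$. The algebra $A$ is {\em level} if $\soc(A)=A_s$, and a sequence is {\em level} if it is the $h$-vector of a level algebra.

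This article concerns $h$-vectors in which a drop is followed by two equal values:
\begin{equation}\label{EQ:type}
h_{d-1}>h_d=h_{d+1},\qquad 1\le d<s.
\end{equation}
In \cite{GHMS}, Geramita, Harima, Migliore and Shin showed, in every codimension, that such a sequence is not level when $h_d\le d+1$. In \cite{Sh}, Shin extended the range to $h_d\le 2d+2$ in codimension $3$. Some restriction on $h_d$ is necessary, since Zanello showed in \cite{Za1} that $(1,3,6,10,15,21,28,27,27,28)$ is level. These results lead to the following question (cf.\ Question 1.1 in \cite{AS1}).

\begin{ques}\label{Q:main}
For a given $d$, which values of $h_d$ occur in the level sequences of codimension $3$ satisfying \eqref{EQ:type}?
\end{ques}

In \cite{AS1}, Ahn and Shin settled this in characteristic $0$. Their main theorem (Theorem 4.1 there) excludes $h_d\le 2d+3$, and they obtained the larger values from a theorem of Iarrobino \cite{Ia} on generic forms. To prove the main theorem, they compute two Betti numbers of the lex-segment ideal case by case from the Eliahou--Kervaire formula. They then study the possible cancellations, with the help of generic initial ideals and the Bigatti--Hulett--Pardue theorem. The range $h_d\le d+1$ is quoted from \cite{GHMS}, and the triple $(2d+4,2d+3,2d+3)$ requires an argument of its own. In \cite{AS2}, they treated the sequences with $h_{d-1}=h_d<h_{d+1}$ by the same methods.

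We keep one idea from \cite{Sh} and \cite{AS1}, which is to replace $I$ by the ideal $J=(I_{\le d+1})$ and to examine the degrees $d+2$ and $d+3$. The simplification comes from following only the differences $\dim_kJ_{t+1}-\dim_kJ_t$. If $A$ is level, these form a concave sequence for $d-1\le t\le d+2$, and so \eqref{EQ:type} forces the last three of them to be at most $d+2$. An ideal which grows so slowly must be small, that is, $h_d$ must be large.

\medskip

In Section 2, we prove the two dimension counts behind this argument. In Section 3, we deduce the theorem of Ahn and Shin over any field (see Theorem~\ref{T:main}), and also the bound of \cite{AS2} (see Corollary~\ref{C:3d}). Finally, in Section 4, we write down a level algebra for each remaining possible value of $h_d$ (see Proposition~\ref{P:sharp}), which recovers the whole answer to Question~\ref{Q:main}. None of our proofs depends on a cited result.

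\section{Two Preliminary Lemmas}

Both lemmas of this section are special cases of classical facts, and we prove them directly. The first one reflects the relation between Betti numbers and the third difference of the Hilbert function (see, for example, Section 3 of \cite{Za2}). The two maps in its proof are Koszul differentials.

\begin{lem}\label{L:concave}
Let $J$ be a homogeneous ideal of $R$, and put $g_i=\dim_kJ_{i+1}-\dim_kJ_i$. If $t\ge1$, $\soc(R/J)_{t-1}=0$ and $J_{t+2}=R_1J_{t+1}$, then
$$
g_{t+1}-g_t\le g_t-g_{t-1}.
$$
\end{lem}

\begin{proof}
The cross product and the dot product with $X=(x,y,z)$ give linear maps
$$
(J_t)^{\oplus3}\overset{\alpha}{\longrightarrow}(J_{t+1})^{\oplus3}\overset{\beta}{\longrightarrow}J_{t+2},
\qquad \alpha(F)=X\times F,\quad \beta(G)=X\cdot G.
$$
We have $\beta\alpha=0$, and $\beta$ is surjective by hypothesis. If $F=(F_1,F_2,F_3)\in\ker\alpha$, then $yF_1=xF_2$ and $zF_1=xF_3$, so $F=(xf,yf,zf)$ for some $f\in R_{t-1}$. Since $\soc(R/J)_{t-1}=0$, we get $f\in J_{t-1}$. Hence $\ker\alpha\cong J_{t-1}$, and
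$$
3\dim_kJ_t-\dim_kJ_{t-1}=\dim_k\operatorname{im}\alpha\le\dim_k\ker\beta=3\dim_kJ_{t+1}-\dim_kJ_{t+2}.
$$
Rearranging the terms gives the assertion.
\end{proof}

The second lemma is a weak form of Macaulay's theorem \cite{Ma} in three variables.

\begin{lem}\label{L:small}
Let $V$ be a subspace of $R_t$, and put $g=\dim_kR_1V-\dim_kV$. Then $g\ge0$ and
$$
\dim_kV\le\binom g2.
$$
\end{lem}

\begin{proof}
We may assume $V\ne0$. Fix a monomial order, and let $M$ be the set of leading monomials of the nonzero elements of $V$, so that $|M|=\dim_kV$. Each member of $N=xM\cup yM\cup zM$ is the leading monomial of an element of $R_1V$, and so $|N|\le|M|+g$.

Split $M$ into nonempty sets $M_1,\dots,M_r$ according to the exponent of $z$, taken in increasing order. If $u\in M_i$ has the least exponent of $x$, then $yu\notin xM_i$. Hence $|xM_i\cup yM_i|\ge|M_i|+1$. Now fix $p$ with $1\le p\le r$. The subsets
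$$
xM_1\cup yM_1,\ \dots,\ xM_p\cup yM_p,\quad zM_p,\ \dots,\ zM_r
$$
of $N$ are disjoint, because their exponents of $z$ strictly increase. Thus $|N|\ge|M|+p+|M_p|$, which gives $1\le|M_p|\le g-p$. In particular $g>r$, and summing over $p$ we obtain
$$
|M|\le(g-1)+(g-2)+\cdots+(g-r)\le\binom g2,
$$
as required.
\end{proof}

\section{The Growth of an Ideal and Non-Level Artinian Algebras}

In this section, we prove the main theorem. In characteristic $0$, the case $h_d=h_{d+1}$ is Theorem 4.1 of \cite{AS1}, and the case $h_d<h_{d+1}$ is Corollary 4.11 there.

\begin{thm}\label{T:main}
Let $\bh=(h_0,h_1,\dots,h_s)$ be the $h$-vector of a graded Artinian algebra $A=R/I$. Suppose that, for some $1\le d<s$,
$$
h_{d-1}>h_d,\qquad h_d\le h_{d+1},\qquad\text{and}\qquad h_d\le2d+3.
$$
Then $A$ has a nonzero socle element in degree $d-1$ or $d$. In particular, $\bh$ is not level.
\end{thm}

We first combine the two lemmas into one inequality.

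\begin{prop}\label{P:key}
Let $I$ be a homogeneous ideal of $R$, and let $d$ and $m$ be positive integers such that
\begin{equation}\label{EQ:m}
\dim_kI_{d+1}-\dim_kI_d\ \le\ m\ \le\ \dim_kI_d-\dim_kI_{d-1}.
\end{equation}
If $\soc(R/I)_{d-1}=\soc(R/I)_d=0$, then $\dim_kI_d\le m(m-5)/2$.
\end{prop}

\begin{proof}
Let $J$ be the ideal generated by the forms in $I$ of degree at most $d+1$, and put $g_i=\dim_kJ_{i+1}-\dim_kJ_i$. Since $J_i=I_i$ for $i\le d+1$, the ring $R/J$ also has zero socle in degrees $d-1$ and $d$. Moreover, $J_{i+1}=R_1J_i$ for $i\ge d+1$. By Lemma~\ref{L:concave} for $t=d+1$ and $t=d$, and by \eqref{EQ:m},
$$
g_{d+2}-g_{d+1}\le g_{d+1}-g_d\le g_d-g_{d-1}\le0.
$$
Writing $g=g_{d+2}$, we therefore have $0\le g\le g_{d+1}\le g_d\le m$. Lemma~\ref{L:small} for $V=J_{d+2}$ now gives
$$
\dim_kI_d=\dim_kJ_{d+2}-g_{d+1}-g_d\le\binom g2-2g=\frac{g(g-5)}2.
$$
Since $\dim_kI_d\ge m>0$, it follows that $5<g\le m$, and hence $g(g-5)\le m(m-5)$.
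\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have
\begin{equation}\label{EQ:diff}
\begin{aligned}
\dim_kI_{d+1}-\dim_kI_d&=(d+2)+h_d-h_{d+1},\\
\dim_kI_d-\dim_kI_{d-1}&=(d+1)+h_{d-1}-h_d,
\end{aligned}
\end{equation}
so \eqref{EQ:m} holds with $m=d+2$. If the socle of $A$ were zero in degrees $d-1$ and $d$, Proposition~\ref{P:key} would give
$$
h_d\ge\frac{(d+2)(d+1)}2-\frac{(d+2)(d-3)}2=2d+4,
$$
a contradiction.
\end{proof}

The next example belongs to the boundary case which is treated separately in \cite{AS1}.

\begin{exmp}[Example 4.6, \cite{AS1}]
Let $\bh=(1,3,6,10,15,21,18,17,17)$ and $d=7$. The spaces $I_6$, $I_7$, $I_8$ have dimensions $10$, $19$, $28$, so $m=9$. Since $19>9\cdot4/2$, the sequence $\bh$ is not level.
\end{exmp}

Another choice of $m$ yields the later theorem of Ahn and Shin.

\begin{cor}[Theorem 4.5 (a), \cite{AS2}]\label{C:3d}
Let $\bh$ be the $h$-vector of a graded Artinian algebra $A=R/I$. If $h_{d-1}=h_d<h_{d+1}$ and $h_d\le3d+2$ for some $d\ge1$, then $\bh$ is not level.
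\end{cor}

\begin{proof}
By \eqref{EQ:diff}, condition \eqref{EQ:m} holds with $m=d+1$. If $A$ were level, Proposition~\ref{P:key} would give
$$
h_d\ge\frac{(d+1)(d+2)}2-\frac{(d+1)(d-4)}2=3d+3,
$$
contrary to the hypothesis.
\end{proof}

\section{Graded Artinian Level Algebras Having $h_d\ge 2d+4$}

In this section, we show that Theorem~\ref{T:main} is sharp over every field. Condition \eqref{EQ:type} implies $h_d<h_{d-1}\le\binom{d+1}2$, so only the values below $\binom{d+1}{2}$ have to be considered.

We follow the plan of Proposition 4.9 and Remark 4.10 in \cite{AS1}, which is to add $(6,3,1)$ to a level sequence ending in $(h-5,h-3,h-1)$. There this is done with a generic form and Iarrobino's theorem. We use a shift of Klein's quartic $x^3y+y^3z+z^3x$ instead, for which the necessary rank can be read off.

\begin{prop}\label{P:sharp}
Let $d$ and $h$ be positive integers with $2d+4\le h<\binom{d+1}2$. Then there is a level algebra of codimension $3$ whose $h$-vector ends in
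$$
(h_{d-1},h_d,h_{d+1})=(h+1,h,h).
$$
\end{prop}

\begin{proof}
The hypothesis forces $d\ge5$. Put $w=x^{d-3}$. List the $\binom{d+1}2$ monomials $x^ay^b$ with $a+b\le d-1$ by increasing $a$, and for equal $a$ by increasing $b$. The first $2d-1$ are those with $a\le1$, and the last six are the multiples of $w$. Let $\Gamma$ consist of the first $h-5$ monomials in the list, together with $y^b$ and $xy^b$ for all $b\ge0$. Then $\Gamma$ is closed under taking divisors. Since
$$
2d-1\le h-5\le\binom{d+1}2-6,
$$
it does not contain $w$, it has exactly $h-5$ members of degree at most $d-1$, and it has two members in each higher degree.

Let $P\subset R$ be generated by the monomials in $x$ and $y$ which are not in $\Gamma$. The monomials $uz^c$ with $u\in\Gamma$ and $c\ge0$ form a basis of $R/P$. Hence $z$ is a nonzerodivisor on $R/P$, we have $P_1=0$ and $w\in P$, and $R/P$ has dimensions $h-5$, $h-3$, $h-1$ in degrees $d-1$, $d$, $d+1$.

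For $f\in R_{d+1}$, let $\varphi(f)$ be the sum of the coefficients of $wx^3y$, $wy^3z$ and $wz^3x$ in $f$. Define a homogeneous ideal $I$ by
$$
I_t=\{f\in P_t\mid\varphi(fR_{d+1-t})=0\}\quad\text{for }t\le d+1,
\qquad I_t=R_t\quad\text{for }t>d+1.
$$
Suppose that $f\in R_t$ with $t\le d$ satisfies $R_1f\subseteq I$. Then $zf\in P$, so $f\in P$. Also $\varphi(fR_{d+1-t})=\varphi((R_1f)R_{d-t})=0$, and so $f\in I$. Thus $R/I$ has zero socle in degrees at most $d$. Its codimension is $3$ because $I_1\subseteq P_1=0$.

It remains to find the last three entries of the $h$-vector. In the monomial basis, the bilinear form $(u,v)\mapsto\varphi(wuv)$ on $R_2$ is given by a permutation matrix: it pairs $x^2$ with $xy$, $y^2$ with $yz$, and $z^2$ with $zx$. So, for $0\le i\le2$ and $0\ne v\in R_i$, there is $u\in R_2$ with $\varphi(wuz^{2-i}v)\ne0$. Since $wuz^{2-i}\in P_{d+1-i}$, the pairing
$$
P_{d+1-i}\times R_i\longrightarrow k,\qquad(f,v)\longmapsto\varphi(fv),
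$$
has rank $\dim_kR_i$. Its left kernel is $I_{d+1-i}$. Therefore $I_t$ has codimension $6$, $3$, $1$ in $P_t$ for $t=d-1$, $d$, $d+1$, respectively, and
$$
(h_{d-1},h_d,h_{d+1})=(h-5,h-3,h-1)+(6,3,1)=(h+1,h,h).
$$
This completes the proof.
\end{proof}

\begin{exmp}
For $d=5$ and $h=14$, we have $P=(x^2)$, and the construction gives the level sequence $(1,3,6,10,15,14,14)$ of Example 4.8 in \cite{AS1}.
\end{exmp}

Theorem~\ref{T:main} and Proposition~\ref{P:sharp} together answer Question~\ref{Q:main} in every characteristic.

\begin{cor}
Let $d$ and $h$ be positive integers. Over any field, a level algebra of codimension $3$ with $h_{d-1}>h_d=h_{d+1}=h$ exists if and only if $2d+4\le h<\binom{d+1}2$.
\end{cor}

\end{document}
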